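\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\vp}{\varphi}
\newcommand{\Tc}{T_{\mathrm{span}}^{\mathrm{cvx}}}
\newcommand{\Div}{\operatorname{div}}

\newtheorem{maintheo}{{\sc Theorem}}
\newtheorem{lem}{{\sc Lemma}}[section]
\newtheorem{prop}[lem]{{\sc Proposition}}
\newtheorem{definition}[lem]{{\sc Definition}}

\title[The toric Cauchy problem and Toeplitz quantization]
{Toeplitz quantization of the toric Cauchy problem for Monge--Amp\`ere: an elementary proof of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rubinstein and Zelditch proposed to solve the Cauchy problem for the homogeneous Monge--Amp\`ere equation by exponentiating a Toeplitz operator and taking a logarithmic limit of its kernel. On toric manifolds they proved convergence to the Legendre transform potential, in $C^0$ for all times and in $C^2$ before the convex lifespan. We give a short proof of this theorem by integration and summation by parts. It uses no microlocal analysis, stationary phase or Bergman kernel expansion, and it improves $C^2$ to $C^\infty$.
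\end{abstract}

\maketitle

\section{Introduction}

This article concerns the initial value problem for geodesics in the space of K\"ahler metrics. By the work of Semmes \cite{S} and Donaldson \cite{D}, this is a Cauchy problem for the homogeneous complex Monge--Amp\`ere equation, and it is ill-posed. Its finite-dimensional analogue, on the other hand, is solved for all time by exponentiating a Hermitian matrix. Rubinstein and Zelditch \cite{RZ} conjectured that the finite-dimensional solutions converge to the true one for as long as the latter exists. Their main theorem identifies the limit when the manifold and the Cauchy data are toric.

Our goal is an elementary proof of that theorem. The hard part is the convergence of derivatives along the toric divisor. The approximating potentials are logarithms of lattice point sums, whose coefficients change their asymptotic behavior near the boundary of the moment polytope. We never compute these asymptotics. The \emph{ratios of neighboring coefficients}, suitably normalized, have a single expansion valid up to the boundary, and the ratios are all that a summation by parts requires.

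Section \ref{PotentialSection} defines the potentials. Section \ref{ResultsSection} states the theorem and compares the proof with earlier work, and Section \ref{BackgroundSection} collects background. In Section \ref{EigenSection} we expand the Toeplitz eigenvalues and the ratios. Uniform convergence is proved in Section \ref{UniformSection}, and convergence of derivatives in Section \ref{SmoothSection}.

\section{The quantum analytic continuation potential}
\label{PotentialSection}

Let $(M,\omega)$ be a compact toric K\"ahler manifold of dimension $n$, polarized by a torus-invariant Hermitian line bundle $(L,h)$. The Cauchy data are $\omega$ and a smooth invariant real function $\dot\vp_0$. On the open orbit write $z=e^{x/2+\sqrt{-1}\theta}$, $h=e^{-\psi_0(x)}$ and $\omega=\sqrt{-1}\partial\bar\partial\psi_0$. The moment map $y=\nabla\psi_0$ extends to a map from $M$ onto a lattice Delzant polytope $P$.

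Let $u_0$ be the Legendre transform of $\psi_0$, define $\dot u_0\in C^\infty(P)$ by $\dot u_0\circ y=-\dot\vp_0$, and put $u_s=u_0+s\dot u_0$. The \emph{Legendre transform potential} and the \emph{convex lifespan} are
\begin{gather}
\label{LegendreEq}
\psi(s,x)=\max_{b\in P}\big(\langle b,x\rangle-u_s(b)\big),\qquad \vp=\psi-\psi_0,\\
\Tc=\sup\{s: u_s\text{ is convex on }P\}.\notag
\end{gather}

Let $dV$ be $\omega^n$ normalized to have mass one, and let $\Pi_N$ be the orthogonal projection onto $H^0(M,L^N)$. The Hamiltonian flow of $\dot\vp_0$ is quantized by $U_N(t)=\Pi_Ne^{\sqrt{-1}tN\Pi_N\dot\vp_0\Pi_N}\Pi_N$.

\begin{definition}[\cite{RZ}]
Let $U_N(t,z,z)$ be the Schwartz kernel of $U_N(t)$ on the diagonal. Put
\[
\vp_N(s,z)=\frac1N\log U_N(-\sqrt{-1}s,z,z),\qquad
\vp_\infty=\lim_{l\to\infty}\Big(\sup_{N\ge l}\vp_N\Big)_{\mathrm{reg}},
\]
where $\mathrm{reg}$ denotes upper semicontinuous regularization. The function $\vp_\infty$ is the quantum analytic continuation potential.
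\end{definition}

We take kernels with respect to $dV$. Using $(N\omega)^n$, as in \cite{RZ}, changes $\vp_N$ by a constant of size $O(\log N/N)$ and does not affect the theorem below.

Put $P_N=P\cap N^{-1}\Z^n$. The monomials $\chi_a=z^{Na}$, $a\in P_N$, form an orthogonal basis of $H^0(M,L^N)$, with pointwise norms $|\chi_a|^2=e^{N(\langle a,x\rangle-\psi_0(x))}$. Define norming constants and probability measures on $P$ by
\[
Q_N(a)=\int_M|\chi_a|^2dV,\qquad
\nu_{N,a}(f)=\frac1{Q_N(a)}\int_M f(y)\,|\chi_a|^2dV.
\]
The operator $\Pi_N\dot\vp_0\Pi_N$ commutes with the torus, so each $\chi_a$ is an eigenvector. Its eigenvalue is $\mu_N(a)=-\nu_{N,a}(\dot u_0)$. Thus
\begin{equation}
\label{SumEq}
\vp_N(s,z)=\frac1N\log\sum_{a\in P_N}c_N(s,a)\,|\chi_a(z)|^2,\qquad
c_N(s,a)=\frac{e^{Ns\mu_N(a)}}{Q_N(a)}.
\end{equation}

\section{Statement of results}
\label{ResultsSection}

Let $\mathcal H^{0,1}_\omega$ denote the space of Lipschitz $\omega$-plurisubharmonic functions on $M$.\footnote{In \cite{RZ} this space is introduced as a $C^{0,1}$ closure of the smooth potentials. It has to be read as we do here, since, as noted there, $\vp(s,\cdot)$ is not differentiable after the convex lifespan.} The following contains Theorem 1 of \cite{RZ}, which asserts $C^0$ convergence for all $T$, $C^2$ convergence for $T<\Tc$, and the identity $\vp_\infty=\vp$.

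\begin{maintheo}
\label{MainThm}
Let $T>0$.

{\rm (i)} The function $\vp$ extends to a Lipschitz function on $[0,T]\times M$, and
\[
\|\vp_N-\vp\|_{C^0([0,T]\times M)}=O(\log N/N).
\]
Moreover $\vp_\infty=\vp$, and $\vp(s,\cdot)\in\mathcal H^{0,1}_\omega$ for all $s\ge0$.

{\rm (ii)} If $T<\Tc$, then $\vp$ is smooth on $[0,T]\times M$ and, for every $r$,
\[
\|d(\vp_N-\vp)\|_{C^r([0,T]\times M)}=O(1/N),
\]
where $d$ is the differential in $(s,z)$. In particular, $\vp_N\to\vp$ in $C^\infty([0,T]\times M)$.
\end{maintheo}

The proof in \cite{RZ} obtains the eigenvalue asymptotics from the Toeplitz calculus of Boutet de Monvel and Guillemin, by comparison with a second quantization. For the norming constants and for $C^2$ convergence it appeals to the work of Song and Zelditch \cite{SoZ1} on the endpoint problem. That work combines Bergman kernel asymptotics, complex stationary phase in the interior of $P$, and Bargmann--Fock models near $\partial P$. It gives the rate $N^{-1/3+\epsilon}$ in $C^2$, and smooth convergence away from the divisor. Smooth convergence for the endpoint problem on principally polarized Abelian varieties, where there is no such divisor, is due to Feng \cite{F}. Deleporte and Zelditch \cite{DZ} treat the initial value problem without symmetry, for analytic data and short times. We use none of these results.

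Our proof applies one iteration argument, Lemma \ref{IterationLemma}, twice. Applied to the measures $\nu_{N,a}$, it expands the eigenvalues and the ratios of neighboring coefficients in \eqref{SumEq}. Applied to the discrete measure whose weights are the terms of \eqref{SumEq}, it expands the first derivatives of $\vp_N$. Interpolation then controls all higher derivatives.

The iteration and its first application (Proposition \ref{NuProp}) are due to Burns, Guillemin and Uribe \cite[\S4]{BGU} for the canonical metric, and to Sena-Dias \cite{Se} for general toric metrics. The discrete measures are those of \cite{SoZ2,Z}, with a different tilt. Part (i) compares a sum with its largest term, as in \cite{RZ,SoZ2}, and our summation by parts is modeled on the Stein--Chen identity for the Poisson distribution \cite{C}. To our knowledge, the new ingredients are the ratio expansion (Proposition \ref{RatioProp}) and its use to run the iteration on the lattice (Proposition \ref{DiscreteProp}).

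\section{Background}
\label{BackgroundSection}

Throughout, $T$ is fixed and $N$ is large. Constants may change from line to line, but never depend on $N$, $a$, $z$ or $s\in[0,T]$. We write $\R^n_+=[0,\infty)^n$, and smoothness always includes the boundary.

\subsection{Toric K\"ahler manifolds}

We use three standard facts; see \cite{A,G} and \cite[\S2]{SoZ1}.

First, the vector fields $X_j=\partial/\partial x_j$ and the moment map $y$ are smooth on $M$. The smooth invariant functions on $M$ are exactly the functions $f(y)$ with $f\in C^\infty(P)$.

Second, if $l_k\ge0$ are the primitive affine inequalities defining $P$, then
\begin{equation}
\label{GuilleminEq}
u_0-\sum_k l_k\log l_k\in C^\infty(P).
\end{equation}

Third, $M$ is covered by \emph{vertex charts}. Given a vertex $v$, make an integral affine change of coordinates so that $v=0$ and $P$ coincides with $\R^n_+$ near $0$. This does not change $\vp$ or $\vp_N$. Let $P_v$ be $P$ with the facets not containing $v$ removed; it is relatively open in $\R^n_+$. Then $y^{-1}(P_v)\cong\C^n$. On this chart $\psi_0$ is a smooth function of
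\[
w=(|z_1|^2,\dots,|z_n|^2)\in\R_+^n,
\]
and $dV=\rho(w)\,dw\,d\theta$ with $\rho$ smooth and positive. The derivatives $\partial_{w_j}\psi_0$ are positive, and $y_j=w_j\partial_{w_j}\psi_0$ defines a diffeomorphism $\R^n_+\to P_v$.

Regarding $\partial_{w_j}\psi_0$ as a function on $P_v$, we define smooth functions on $[0,T]\times P_v$ by
\begin{equation}
\label{GWEq}
G_j(s,a)=e^{-s\partial_{a_j}\dot u_0(a)}\,(\partial_{w_j}\psi_0)(a)>0,\qquad
W_j(s,a)=\frac{a_j}{G_j(s,a)}.
\end{equation}
Thus $W(0,\cdot)$ is the inverse of $w\mapsto y$, and $W_j=\exp\partial_{a_j}u_s$ in the interior of $P$.

\subsection{Convex analysis}

The next two lemmas record the known regularity of $\vp$ in the form we need.

\begin{lem}
\label{LipschitzLemma}
The function $\vp$ extends to a Lipschitz function on $[0,T]\times M$.
\end{lem}

\begin{proof}
By \eqref{GuilleminEq}, $u_s$ has slope $-\infty$ along segments that enter the interior from $\partial P$. So a maximizer $b$ in \eqref{LegendreEq} is interior, and $\nabla u_0(b)=x-s\nabla\dot u_0(b)$. Hence $b=b_\xi:=\nabla\psi_0(x+\xi)$ for some $\xi$ with $|\xi|\le T\max|\nabla\dot u_0|$. Since $u_0(b_\xi)=\langle b_\xi,x+\xi\rangle-\psi_0(x+\xi)$, we obtain
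\[
\vp(s,z)=\max_{|\xi|\le T\max|\nabla\dot u_0|}
\Big(\int_0^1\langle\xi,b_{t\xi}-b_\xi\rangle\,dt-s\dot u_0(b_\xi)\Big).
\]
As $b_\xi=y(e^{\xi/2}\cdot z)$ is smooth in $(\xi,z)\in\R^n\times M$, this is the maximum of a uniformly Lipschitz family.
\end{proof}

\begin{lem}
\label{SmoothLemma}
Let $T<\Tc$. There is $c>0$ such that $\nabla^2u_s\ge c\,\mathrm{Id}$ for $s\in[0,T]$. In a vertex chart, $W(s,\cdot):P_v\to\R^n_+$ is a diffeomorphism. Its inverse $m(s,w)$ and the function $\psi$ are smooth in $(s,w)\in[0,T]\times\R^n_+$, and
\begin{equation}
\label{PsiDerivEq}
\partial_s\psi=-\dot u_0(m),\qquad w_j\partial_{w_j}\psi=m_j.
\end{equation}
\end{lem}

\begin{proof}
Choose $T'>T$ with $u_{T'}$ convex, and put $\delta=1-T/T'$. Since $u_s$ is affine in $s$, we have $\nabla^2u_s\ge\delta\nabla^2u_0$. The matrix $(\nabla^2u_0)^{-1}=(X_iy_j)$ is bounded, which gives the first claim.

In the interior $D_aW=\operatorname{diag}(W)\nabla^2u_s$, and the ratios $W_j(s,a)/W_j(0,a)$ are bounded above and below by positive constants. Hence $\det D_aW(s,a)\ge C^{-1}\det D_aW(0,a)$, and by continuity $\det D_aW(s,a)>0$ on all of $P_v$. As $W_j$ is a positive multiple of $a_j$, the map $W(s,\cdot)$ is a local diffeomorphism to $\R^n_+$. It is proper because $W(0,\cdot)$ is. It is therefore a covering of $\R^n_+$, hence bijective, and $m$ is smooth by the inverse function theorem.

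On the open orbit $\nabla u_s(m)=x$, so $m$ is the maximizer in \eqref{LegendreEq}. This gives \eqref{PsiDerivEq}, and also
\[
\psi=\langle m,\nabla u_s(m)\rangle-u_s(m)
=\psi_0\big|_{w=W(0,m)}+s\big(\langle m,\nabla\dot u_0(m)\rangle-\dot u_0(m)\big).
\]
The right side is smooth on $[0,T]\times\R^n_+$.
\end{proof}

\subsection{Symbols}

\begin{definition}
A sequence of functions $f_N$ on a compact set $K\subset\R^d$ is a symbol, with principal part $f^0$, if there are $f^0,f^1,\ldots\in C^\infty(\R^d)$ such that for every $k$
\[
f_N=\sum_{i<k}N^{-i}f^i+O(N^{-k})\quad\text{uniformly on }K.
\]
A variable ranging over $P$ may be restricted to $P_N$.
\end{definition}

Nothing is assumed about derivatives of the remainders. Sums, products and exponentials of symbols are symbols, and so are quotients by symbols whose principal part has no zeros. If $f^0=0$, then $Nf_N$ is a symbol. Let $e_1,\dots,e_n$ be the standard basis of $\R^n$. By Taylor's formula, $f_N(a+e_j/N)$ and $N\big(f_N(a+e_j/N)-f_N(a)\big)$ are symbols where defined, with principal parts $f^0$ and $\partial_{a_j}f^0$.

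\section{Eigenvalues and norming constants}
\label{EigenSection}

We begin with the iteration argument of \cite{BGU} in abstract form.

\begin{lem}
\label{IterationLemma}
Let $K$ be compact and $m:K\to P$ smooth. For $p\in K$, let $\E=\E_{N,p}$ denote integration in $y$ against a probability measure on $P$. Suppose that for every $j$ and every smooth $f(p,y)$ there is a symbol $g_N$ on $K\times P$ such that, uniformly in $p$,
\begin{equation}
\label{HypEq}
\E\big[(y_j-m_j(p))f\big]=N^{-1}\E[g_N]+O(N^{-\infty}).
\end{equation}
Then, for every symbol $f_N$ on $K\times P$, the function $\E[f_N]$ is a symbol on $K$ with principal part $f^0(p,m(p))$.
\end{lem}

\begin{proof}
Integrating along the segment from $m(p)$ to $y$, write
\[
f^0(p,y)=f^0(p,m(p))+\sum_j(y_j-m_j(p))\,\tilde f_j(p,y)
\]
with $\tilde f_j$ smooth. Since $N(f_N-f^0)$ is a symbol, \eqref{HypEq} gives
\[
\E[f_N]=f^0(p,m(p))+N^{-1}\E[g_N]+O(N^{-\infty})
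\]
for some symbol $g_N$. Apply the same formula to $g_N$, and repeat. After $k$ steps the remainder is $O(N^{-k})$, because symbols are bounded.
\end{proof}

\begin{prop}
\label{NuProp}
For $f\in C^\infty(P)$, the function $a\mapsto\nu_{N,a}(f)$ is a symbol on $P$ with principal part $f$. In particular, $\mu_N$ is a symbol with principal part $-\dot u_0$.
\end{prop}

\begin{proof}
We have $X_j|\chi_a|^2=N(a_j-y_j)|\chi_a|^2$. For smooth $f(a,y)$, the divergence theorem on the closed manifold $M$ therefore gives
\[
\nu_{N,a}\big((y_j-a_j)f\big)=N^{-1}\nu_{N,a}\big(\Div(fX_j)\big).
\]
Here $\Div(fX_j)=f\Div X_j+\sum_i(X_jy_i)\,\partial_{y_i}f$ is a smooth function of $(a,y)$, since $\Div X_j$ and $X_jy_i$ are smooth and invariant. Apply Lemma \ref{IterationLemma} with $p=m(p)=a$.
\end{proof}

Now fix a vertex chart. If $a\in P_N$ lies in a given compact subset of $P_v$ and $N$ is large, then $a+e_j/N\in P_N$, and we set
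\begin{equation}
\label{GammaEq}
\gamma_{j}(s,a)=\Big(a_j+\frac1N\Big)\frac{c_N(s,a+e_j/N)}{c_N(s,a)}.
\end{equation}
For example, for the Fubini--Study metric on $\C\mathbb P^1$ one has $c_N(0,a)=(N+1)\binom N{Na}$. The asymptotics of this number change near $a=0$, whereas $\gamma_1(0,a)=1-a$.

\begin{prop}
\label{RatioProp}
For every compact $B\subset P_v$, the ratio $\gamma_j$ is a symbol on $[0,T]\times B$ with principal part $G_j$.
\end{prop}

\begin{proof}
Choose a smooth $\zeta$, compactly supported in $P_v$ and equal to $1$ on $B$, and view it as a function of $w$. Put $a'=a+e_j/N$. Since $w^{Na'}$ vanishes on $\{w_j=0\}$,
\[
\int_{\R^n_+}\partial_{w_j}\big(w^{Na'}e^{-N\psi_0}\zeta\rho\big)\,dw=0.
\]
Expanding the derivative and dividing by $N$ gives
\[
\Big(a_j+\frac1N\Big)Q_N(a)\,\nu_{N,a}(\zeta)
=Q_N(a')\,\nu_{N,a'}\Big(\zeta\,\partial_{w_j}\psi_0-\frac{\partial_{w_j}(\zeta\rho)}{N\rho}\Big).
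\]
The functions $\zeta$, $\zeta\partial_{w_j}\psi_0$ and $\rho^{-1}\partial_{w_j}(\zeta\rho)$ are smooth on $P$. By Proposition \ref{NuProp}, $(a_j+1/N)Q_N(a)/Q_N(a')$ is thus a symbol on $B$ with principal part $\partial_{w_j}\psi_0$. The other factor of $\gamma_j$ is $\exp\big(sN(\mu_N(a')-\mu_N(a))\big)$, which is a symbol with principal part $e^{-s\partial_{a_j}\dot u_0}$. The claim follows from \eqref{GWEq}.
\end{proof}

\section{Uniform convergence of the quantization}
\label{UniformSection}

In this section $T$ is arbitrary. We first claim that
\begin{equation}
\label{QBoundEq}
C^{-1}N^{-2n}e^{Nu_0(a)}\le Q_N(a)\le e^{Nu_0(a)},\qquad a\in P_N.
\end{equation}
Indeed, $\max_M|\chi_a|^2=e^{Nu_0(a)}$ by the definition of $u_0$, and this gives the upper bound. For the lower bound, apply the sub-mean value inequality on a coordinate ball of radius $1/N$ centered at a maximum point. On such a ball the weight of $h^N$ varies by a bounded factor.

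Let $z$ lie in the open orbit. By \eqref{SumEq},
\[
e^{N(\vp_N-\vp)}=\sum_{a\in P_N}t(a),\qquad t(a):=c_N(s,a)\,e^{N(\langle a,x\rangle-\psi(s,x))}.
\]
The function $I(a)=u_s(a)+\psi(s,x)-\langle a,x\rangle$ has minimum $0$ on $P$. Since $\mu_N=-\dot u_0+O(1/N)$ by Proposition \ref{NuProp}, \eqref{QBoundEq} yields
\begin{equation}
\label{TermEq}
C^{-1}e^{-NI(a)}\le t(a)\le CN^{2n}e^{-NI(a)}.
\end{equation}

\begin{lem}
\label{SumLemma}
On $[0,T]\times M$ we have $N^{-C}\le e^{N(\vp_N-\vp)}\le N^C$.
\end{lem}

\begin{proof}
By continuity we may work on the open orbit. The upper bound follows from \eqref{TermEq}, as there are $O(N^n)$ terms. For the lower bound it suffices to find $a\in P_N$ with $I(a)\le C\log N/N$.

Take $b\in P$ with $I(b)=0$, and write it as a convex combination $\sum_v\lambda_vv$ of the vertices. Round each $\lambda_v$ down to a multiple of $1/N$, and give the leftover weight to a vertex that maximizes $\langle v,x\rangle$. The resulting point $a\in P_N$ satisfies $|a-b|\le C/N$ and $\langle a-b,x\rangle\ge0$. Hence, by \eqref{GuilleminEq},
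\[
I(a)=I(a)-I(b)\le u_s(a)-u_s(b)\le C\log N/N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}\,{\rm(i)}]
Lemmas \ref{LipschitzLemma} and \ref{SumLemma} give the Lipschitz extension and the estimate. Since $\vp$ is continuous and $\vp_N\to\vp$ uniformly on every $[0,T]\times M$, the functions $(\sup_{N\ge l}\vp_N)_{\mathrm{reg}}$ also converge to $\vp$. Thus $\vp_\infty=\vp$. Each $\vp_N(s,\cdot)$ is $\omega$-plurisubharmonic by \eqref{SumEq}, and hence so is the uniform limit.
\end{proof}

\section{Smooth convergence before the convex lifespan}
\label{SmoothSection}

Assume now that $T<\Tc$. Fix a vertex chart and a box $K=[0,T]\times[0,R]^n$ in the variables $(s,w)$. Put
\[
F_N(s,w)=\sum_{a\in P_N}c_N(s,a)\,w^{Na},\qquad
\pi(a)=\frac{c_N(s,a)\,w^{Na}}{F_N(s,w)},
\]
and let $\E$ be the expectation for the probability weights $\pi(a)$. The error we must estimate is $D_N:=\vp_N-\vp=N^{-1}\log F_N-\psi$. By \eqref{PsiDerivEq},
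\begin{equation}
\label{DerivEq}
\partial_sD_N=\E[\mu_N]+\dot u_0(m),\qquad
w_j\partial_{w_j}D_N=\E[a_j]-m_j.
\end{equation}

\subsection{Summation by parts}

\begin{prop}
\label{DiscreteProp}
The functions in \eqref{DerivEq} are symbols on $K$ with principal part zero.
\end{prop}

\begin{proof}
It suffices to verify \eqref{HypEq}, with $p=(s,w)$ and with $a$ in place of $y$. Lemma \ref{IterationLemma} then applies to the symbols $\mu_N(a)$ and $a_j$.

We first localize. On the open orbit, Lemma \ref{SmoothLemma} gives $I(a)\ge\frac c2|a-m|^2$, and $\pi(a)=t(a)e^{-N(\vp_N-\vp)}$. So \eqref{TermEq} and Lemma \ref{SumLemma} give
\[
\pi(a)\le N^Ce^{-cN|a-m|^2/2},
\]
and this holds on all of $K$ by continuity. Choose a smooth $\eta(a)$, compactly supported in $P_v$ and equal to $1$ on a neighborhood of $m(K)$ in $P$. For smooth $f(s,w,a)$ we then have
\begin{equation}
\label{CutoffEq}
\E[(a_i-m_i)f]=\E[(a_i-m_i)\eta f]+O(N^{-\infty}).
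\end{equation}

Next, for $a\in P_v$ we have $a-m=m(s,W(s,a))-m(s,w)$. Integrating $D_wm$ along the segment from $w$ to $W(s,a)$ gives $a_i-m_i=\sum_jA_{ij}\,(W_j-w_j)$, with $A_{ij}(s,w,a)$ smooth. Since $W_j=a_j/G_j$,
\begin{equation}
\label{DivisionEq}
(a_i-m_i)\eta f=\sum_j(a_j-w_jG_j)H_j,\qquad H_j:=\eta fA_{ij}/G_j.
\end{equation}
Each $H_j$ is smooth and vanishes for $a\notin\operatorname{supp}\eta$.

Finally, the definition \eqref{GammaEq} says that
\[
(a_j+1/N)\,\pi(a+e_j/N)=w_j\gamma_j(s,a)\,\pi(a).
\]
Shift the summation index in $\E[a_jH_j]$ by $e_j/N$. The terms with $a_j=0$ vanish. The remaining points of $P_N\cap\operatorname{supp}\eta$ are shifts of points of $P_N$ in a fixed compact subset of $P_v$, because $P_v$ is open in $\R^n_+$. So there are no boundary terms, and
\[
\E\big[(a_j-w_jG_j)H_j\big]
=\E\big[w_j\big(\gamma_j\,H_j(a+e_j/N)-G_j\,H_j(a)\big)\big].
\]
By Proposition \ref{RatioProp}, the integrand on the right, extended by zero, is a symbol on $K\times P$ with principal part zero. It therefore equals $N^{-1}$ times a symbol. Together with \eqref{CutoffEq} and \eqref{DivisionEq}, this proves \eqref{HypEq}.
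\end{proof}

\subsection{Higher derivatives}

A crude bound now suffices to differentiate these expansions.

\begin{lem}
\label{CrudeLemma}
For each $r$ there is $C_r\ge0$ such that $\|D_N\|_{C^r(K)}=O(N^{C_r})$.
\end{lem}

\begin{proof}
Let $w'=w+N^{-1}(1,\dots,1)$. By the binomial theorem,
\[
0\le\partial_w^\beta w^{Na}\le\beta!\,N^{|\beta|}(w')^{Na}.
\]
Since $\mu_N$ is bounded, it follows that
\[
|\partial_s^l\partial_w^\beta F_N(s,w)|\le C_{l,\beta}\,N^{l+|\beta|}F_N(s,w').
\]
Lemma \ref{SumLemma} and the smoothness of $\psi$ give $F_N(s,w')\le N^CF_N(s,w)$ on $K$. Every derivative of $\log F_N$ is a polynomial in the quotients $\partial_s^l\partial_w^\beta F_N/F_N$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}\,{\rm(ii)}]
The smoothness of $\vp$ follows from Lemma \ref{SmoothLemma}. Let $f_N$ be one of the functions in \eqref{DerivEq}, and fix $r$. By Proposition \ref{DiscreteProp} and Lemma \ref{CrudeLemma}, the remainder $f_N-\sum_{1\le i<k}N^{-i}f^i$ is $O(N^{-k})$ in $C^0(K)$ and $O(N^{C_{2r+1}})$ in $C^{2r}(K)$. Take $k\ge C_{2r+1}+2$. The Landau--Kolmogorov inequality on a box,
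\[
\|g\|_{C^r(K)}\le C\,\|g\|_{C^0(K)}^{1/2}\,\|g\|_{C^{2r}(K)}^{1/2},
\]
shows that the remainder is $O(1/N)$ in $C^r(K)$. Hence $\|f_N\|_{C^r(K)}=O(1/N)$ for every $r$.

It remains to remove the factor $w_j$. For $f_N=w_j\partial_{w_j}D_N$ we have
\[
\partial_{w_j}D_N(s,w)=\int_0^1(\partial_{w_j}f_N)(s,w_1,\dots,tw_j,\dots,w_n)\,dt,
\]
so $\partial_{w_j}D_N$ is also $O(1/N)$ in every $C^r(K)$. Since $w$ is a smooth function of $z$, and the polydiscs $\{\max_jw_j<R\}$ of the vertex charts cover $M$ for large $R$, the proof is complete.
\end{proof}

\end{document}
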